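\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\cR{\mathcal R}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cT{\mathcal T}
\def\fM{\mathfrak M}
\def\bN{{\bf N}}
\def\bR{{\bf R}}
\def\bk{{\bf k}}
\def\bp{{\bf p}}
\def\bq{{\bf q}}
\def\bt{{\bf t}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\title{On the limiting distribution of algebraic integers in a polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the lattice of a module in a number field $K\ne\QQ$ with $r_2$ complex places. Let $\cR$ be the error in counting the points of $\Gamma$ in a random product of intervals and discs of volume $V$. We prove that $\cR$ is asymptotically Gaussian if and only if $r_2\ne1$. For $r_2\ge2$ the normalizing factor has order $V^{1/4}(\log V)^{(r_2-1)/2}$. We also prove the Gaussian law for parallelepipeds and every admissible lattice, algebraic or not. Both Gaussian laws are uniform in the centre, and they hold already along the dilates of most bodies. They follow from a central limit theorem for trigonometric sums whose frequencies lie near a hyperboloid.
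\end{abstract}

\noindent Key words: lattice point problem, circle problem, algebraic number field, admissible lattice, central limit theorem.\\
2020 Mathematics Subject Classification. Primary 11P21, 11R04. Secondary 11K38, 42A55, 60F05.

\section{Introduction.}

{\bf 1.1. Preliminaries.}
Two kinds of limit law occur in classical lattice point problems. In the circle problem, the error divided by the square root of the radius has a limiting distribution which is not Gaussian (Heath-Brown [HB]; see [BCDL] for shifted circles). For a long rectangle and a lattice attached to $\sqrt2$, Beck [Be2] found a Gaussian law with logarithmic variance. These are, in essence, the cases $\QQ(\sqrt{-1})$ and $\QQ(\sqrt2)$ of one question. How is the error distributed when one counts the integers of a number field whose conjugates obey given bounds?

Levin [Le1] proved a Gaussian law for totally real fields, using linear forms in logarithms and the $S$-unit theorem. In the same paper he announced extensions to arbitrary admissible lattices and, for a random centre, to fields with complex places. We know of no published proof of either. Later work treats Hammersley sets and digitally shifted nets [Le2], [Le3]. For random Kronecker sequences and random boxes, the limit is a Cauchy law [DF].

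In this paper we prove both extensions, for every centre, and we determine all number fields for which the Gaussian law holds. The answer is not governed by the rank of the unit group. For example, the law holds for cubic fields of positive discriminant and for $\QQ(\zeta_5)$, but fails for every field with exactly one complex place, however large its degree.

The outline of the proof (Poisson summation, truncation in the norm, martingale approximation) is that of [Le1]. The two deep Diophantine theorems are replaced by Liouville's inequality and a counting argument, Lemmas 9 and 10. That argument is a trigonometric analogue of the ``Beck gain'' for products of Haar functions [Be1], [BLV].

\medskip
{\bf 1.2. Lattice points.}
Let $E=\RR^{r_1}\times\CC^{r_2}$, with $s=r_1+2r_2\ge2$. We call the factors {\it places}, and put $d_v=1$ for a real place $v$ and $d_v=2$ for a complex one. For a point of $E$, or a vector of positive radii, let $\Nm y=\prod_v|y_v|^{d_v}$. A lattice $\Gamma\subset E$ is {\it admissible} if $\Nm y$ is bounded away from zero on $\Gamma\setminus\{0\}$. For radii $\bR=(R_v)$ and a centre $x\in E$, put
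$$
\cO(\bR)=\{y\in E:\ |y_v|\le R_v\ \text{for all }v\},\qquad
\cR(\bR,x)=\#\big(\Gamma\cap(\cO(\bR)+x)\big)-\frac{\vol\cO(\bR)}{\det\Gamma}.
$$
We call $\cO(\bR)$ a {\it polydisc}. We consider two cases.

\begin{itemize}
\item[(R)] $r_2=0$, and $\Gamma$ is any admissible lattice in $\RR^s$. This includes the lattices of full modules in totally real fields. Let $I$ be the set of all places, and let $\kappa=1$.
\item[(C)] $r_2\ge1$, and $\Gamma$ is the image of a full module $\fM$, in a field $K$ of signature $(r_1,r_2)$, under the canonical embedding $\alpha\mapsto(\sigma_v(\alpha))_v$. Let $I$ be the set of complex places, and let $\kappa=3/4$.
\end{itemize}

We number the places in $I$ as $1,\dots,m$, so that $m=s$ in case (R) and $m=r_2$ in case (C). Let $\bN=(N_v)$ be a vector of positive numbers, $N=\Nm\bN$ and $n=\log_2N$. For $\theta\in[0,1]^m$ define
\begin{equation}\label{Z}
Z(\theta)=\frac{\cR(\bR,x)}{(\Nm\bR)^{1-\kappa}},\qquad\text{where}\quad
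R_v=\begin{cases}\theta_vN_v,&v\in I,\\ N_v,&v\notin I.\end{cases}
\end{equation}

\medskip
{\bf 1.3. Distance to the Gaussian law.}
Let $\Phi$ be the standard normal distribution function. For a real function $Y$ on $[0,1]^m$, put
$$
\cD_1(Y)=\int_{[0,1]^{m-1}}\sup_t\Big|\vol\{\theta_1\in[0,1]:Y(\theta)<t\}-\Phi(t)\Big|\,d\theta_2\cdots d\theta_m ,
$$
$$
\cD(Y)=\cD_1(Y)+\cD_1(Y\circ\Pi),\qquad \Pi(\theta)=\theta_1\cdot(1,\theta_2,\dots,\theta_m).
$$
The first term corresponds to varying one radius while the others stay fixed. The second corresponds to dilating the factors indexed by $I$ while their ratios stay fixed. If $r_1r_2=0$, this is the usual dilation of the whole body. So $\cD$ is small when the Gaussian law holds along most one-parameter families of both kinds. In particular,
$$
\sup_t\big|\vol\{\theta\in[0,1]^m:Y(\theta)<t\}-\Phi(t)\big|\le\cD(Y).
$$

\medskip
{\bf 1.4. Statement of the results.}
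Unless stated otherwise, all constants depend only on $\Gamma$.

\medskip
{\bf Theorem 1.} {\it In case {\rm (C)}, let $r_2\ge2$. There are $c,w_1,w_2>0$ such that, for all $\bN$ with $N$ large and all $x\in E$,
$$
\cD\left(\frac{\cR(\bR,x)}{w(\bN,x)\,(\Nm\bR)^{1/4}\,n^{(r_2-1)/2}}\right)=O(n^{-c})
$$
with some $w(\bN,x)\in[w_1,w_2]$.}

\medskip
For example, let $F\ne\QQ$ be totally real with ring of integers $\mathfrak o$, and let $\fM=\mathfrak o[\sqrt{-1}]$. Then Theorem 1 concerns the circle problem over $F$: counting the pairs $a,b\in\mathfrak o$ with $\sigma_v(a^2+b^2)\le R_v^2$ for all $v$.

\medskip
{\bf Theorem 2.} {\it Let $\Gamma\subset\RR^s$ be any admissible lattice. There are $c,w_1,w_2>0$ such that, for all $\bN$ with $N$ large and all $x\in\RR^s$,
$$
\cD\left(\frac{\cR(\bR,x)}{w(\bN,x)\,n^{(s-1)/2}}\right)=O(n^{-c})
$$
with some $w(\bN,x)\in[w_1,w_2]$.}

\medskip
{\bf Theorem 3.} {\it In case {\rm (C)}, let $r_2=1$. Every sequence of pairs $(\bN,x)$ with $N\to\infty$ has a subsequence along which $Z$ converges in distribution. If $x$ and the radii at the real places are fixed, the whole sequence converges. Every limit has finite positive variance and is not Gaussian.}

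\medskip
{\bf Corollary.} {\it Let $\Gamma$ come from a full module in a number field $K\ne\QQ$. Then $Z$ can be rescaled to have a Gaussian limit as $N\to\infty$ if and only if $K$ does not have exactly one complex place.}

\medskip
Theorems 1 and 2 rest on the following analogue of the Salem--Zygmund theorem [SZ]. Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$. The {\it shape} of a vector $\lambda\in\RR^m$ with nonzero coordinates is $\bk(\lambda)=(k_i(\lambda))_{i\le m}$, where $k_i(\lambda)=\lfloor\log_2|\lambda_i|\rfloor$.

\medskip
{\bf Theorem 4.} {\it Let $m\ge2$, $n\ge2$, $B,C_0\ge1$ and $H\in\RR$. Let $\Lambda=-\Lambda$ be a finite subset of $\RR^m$, and let $f(\theta)=\sum_{\lambda\in\Lambda}a_\lambda e(\lambda\cdot\theta)$ be real. Suppose that
\begin{itemize}
\item[{\rm(i)}] $0\le k_i(\lambda)\le C_0n$ and $|k_1(\lambda)+\dots+k_m(\lambda)-H|\le B$ for all $\lambda\in\Lambda$ and all $i$;
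\item[{\rm(ii)}] $\sum_{\bk(\lambda)=\bk}|a_\lambda|\le B$ for every $\bk$;
\item[{\rm(iii)}] for any distinct $\lambda,\lambda'\in\Lambda$ there is an $i$ with
$$\log_2|\lambda_i-\lambda_i'|\ge k_i(\lambda)-C_0\big(|\bk(\lambda)-\bk(\lambda')|_\infty+B\big);$$
\item[{\rm(iv)}] $\varrho^2:=\sum_\lambda|a_\lambda|^2\ge n^{m-1}/C_0$.
\end{itemize}
Then $\cD(f/\varrho)=O(B^2n^{-1/(24m)})$, with a constant depending only on $m$ and $C_0$.}

\medskip
{\bf Remark.} We have not optimized the exponent $c$. It is smaller than the exponent $1/15$ obtained in [Le1] for totally real fields when all sides are random. Our results allow a small exceptional set of ratios of the radii, so they do not cover the dilates of one prescribed polydisc. They do not settle Beck's problem for a fixed multidimensional Kronecker lattice, which is not admissible. The Gaussian law announced in [Le1] for $r_2=1$ concerns a weighted count, so it does not conflict with Theorem 3.

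\section{Proofs of theorems}

{\bf 2.1. Admissible lattices.}
We use the pairing $\langle x,y\rangle=\sum_v{\rm Re}(x_vy_v)$ to define the Fourier transform and the dual lattice $\Gamma^\perp$. In case (C), the dual of $\fM$ for the trace form is a full module [BS]. Hence there is a positive integer $q_0$ such that every $\gamma\in\Gamma^\perp$ has the form
\begin{equation}\label{alpha}
\gamma_v=d_v\sigma_v(\alpha)/q_0,\qquad \alpha\ \text{an integer of }K.
\end{equation}
So $\Gamma$ and $\Gamma^\perp$ are admissible. In case (R), Mahler's criterion shows that a lattice is admissible exactly when its orbit under the positive diagonal matrices of determinant one is relatively compact. Duality preserves this property, so $\Gamma^\perp$ is again admissible (see also [Skr]).

\medskip
{\bf Lemma 1.} {\it Let $\mathfrak L$ be $\Gamma$ or $\Gamma^\perp$.

{\rm(a)} Every translate of $\cO(\bR)$ contains $O(1+\Nm\bR)$ points of $\mathfrak L$, and $\cO(\bR)$ itself contains $O(\Nm\bR)$ nonzero points.

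{\rm(b)} If $F(y)=\prod_vF_v(|y_v|)$ with nonnegative nonincreasing $F_v$, then $\sum_{y\in\mathfrak L\setminus\{0\}}F(y)\ll\int_EF$.}

\medskip
{\bf Proof.} If $\Nm\bR$ is below a small constant, a translate of $\cO(\bR)$ contains at most one lattice point. A larger polydisc is covered by $O(\Nm\bR)$ such translates. This gives (a). The function in (b) is a positive superposition of indicator functions of centred polydiscs, so (b) follows from (a). \qed

\medskip
The next lemma is a form of the classical Sierpi\'nski--van der Corput estimate.

\medskip
{\bf Lemma 2.} {\it In case {\rm(C)}, let $\rho=(\rho_v)$ be radii with $M=\Nm\rho\gg1$. Let $0<\eta_v\le1$ for $v\in I$, and $\eta=\prod_{v\in I}\eta_v$. The number of $\gamma\in\Gamma^\perp$ with
$$
\big||\gamma_v|-\rho_v\big|\le\eta_v\rho_v\quad(v\in I),\qquad|\gamma_v|\le2\rho_v\quad(v\notin I)
$$
is $O(M\eta+M^{1/3})$.}

\medskip
{\bf Proof.} Enlarging the $\eta_v$, we may assume that $\eta\ge\min(1,M^{-2/3})$. We majorize the indicator function of the region by a smooth product $\prod_v\phi_v(\gamma_v)$.

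At a real place we take a bump function with $|\hat\phi_v(y)|\ll\rho_v(1+\rho_v|y|)^{-3}$. At a complex place we convolve the indicator function of $\{\,||\gamma_v|-\rho_v|\le2\eta_v\rho_v\}$ with a smooth probability density, scaled to the disc of radius $\eta_v\rho_v$. The bound $J_0(t)\ll(1+t)^{-1/2}$ for the Bessel function gives
$$
|\hat\phi_v(y)|\ll\eta_v\rho_v^2\,(1+\rho_v|y|)^{-1/2}(1+\eta_v\rho_v|y|)^{-3}.
$$
The right side has integral $O(\eta_v^{-1/2})$ over $\CC$. Now apply Poisson summation. The zero term is $O(M\eta)$. By Lemma 1(b), the other terms contribute $O(\eta^{-1/2})=O(M^{1/3})$. \qed

\medskip
{\bf 2.2. Poisson summation formula.}
For $\gamma\in\Gamma^\perp\setminus\{0\}$ put $u_v=u_v(\gamma)=N_v|\gamma_v|$, so that
\begin{equation}\label{produ}
\prod_vu_v^{d_v}=N\Nm\gamma\gg N.
\end{equation}
Let $j_v(t)=t^{\kappa-1}\sin2\pi t$ at a real place, and $j_v(t)=\pi\sqrt t\,J_1(2\pi t)$ at a complex place. The Fourier transform at $\gamma$ of the indicator function of $\cO(\bR)$ is
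\begin{equation}\label{FT}
\pi^{-r_1-r_2}(\Nm\bR)^{1-\kappa}(\Nm\gamma)^{-\kappa}\prod_vj_v(R_v|\gamma_v|).
\end{equation}
Accordingly we put
\begin{equation}\label{b}
b(\gamma)=\frac{e(\langle\gamma,x\rangle)}{\pi^{r_1+r_2}\det\Gamma}\,(\Nm\gamma)^{-\kappa}\prod_{v\notin I}j_v(u_v),
\qquad
|b(\gamma)|\ll(\Nm\gamma)^{-\kappa}\prod_{v\notin I}\min(u_v,u_v^{-1})^{1/4}.
\end{equation}
Let $\delta=n^{-1/4}$ and $\Omega=[\delta,1]^m$. We write $\|\cdot\|_\Omega$ for the norm in $L^2(\Omega)$.

\medskip
{\bf Lemma 3.} {\it There are numbers $h(\gamma)=1+O(N^{-4}\max_vu_v)$, independent of $\theta$ and of modulus at most one, such that}
\begin{equation}\label{Poisson}
\Big\|Z-\sum_{\gamma\ne0,\ \max u_v\le N^5}h(\gamma)b(\gamma)\prod_{v\in I}j_v(\theta_vu_v)\Big\|_\Omega\ll(\delta^sN)^{\kappa-1}.
\end{equation}

{\bf Proof.} Fix an even smooth probability density on the unit polydisc. Rescale it to $\cO(N^{-4}\bN)$, and let $h$ be the Fourier transform of the rescaled density.

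We convolve the indicator function of $\cO(\bR)$ with this density. The lattice sum changes by at most the number of $y\in(\Gamma-x)\cap\cO(2\bN)$ such that $||y_v|-R_v|\le N^{-4}N_v$ for some $v$. For $v\notin I$ there are $O(1)$ such points, by Lemma 1(a). For $v\in I$ their number is always $O(N)$, and its mean over $\theta$ is $O(N^{-3})$. So the change has $L^2$ norm $O(1)$.

Apply Poisson summation to the smoothed function. For $U\ge N^5$ there are $O(U^s/N)$ dual vectors with $U<\max u_v\le2U$. By the rapid decay of $h$, each contributes $O(NU^{-s-1})$. So the terms with $\max u_v>N^5$ contribute $O(1)$ in total. It remains to use (\ref{FT}) and to divide by $(\Nm\bR)^{1-\kappa}\ge(\delta^sN)^{1-\kappa}$. \qed

\medskip
Put $\varphi=\pi/2$ in case (R) and $\varphi=3\pi/4$ in case (C). For $v\in I$ and $\delta\le\theta_v\le1$, the standard estimates for $J_1$ and for the sine give
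\begin{equation}\label{split}
j_v(\theta_vu)={\bf 1}_{u\ge1}\cos(2\pi\theta_vu-\varphi)+\epsilon(\theta_v,u),\qquad
|\epsilon(\theta_v,u)|\ll\delta^{-1}\min(u,u^{-1}).
\end{equation}
In case (R) we have $\epsilon(\theta_v,u)=0$ for $u\ge1$.

For $2\le T\le n$ we define the finite set
$$
G=\{\gamma\in\Gamma^\perp:\ \Nm\gamma\le T,\quad u_v\ge1\ \ (v\in I),\quad T^{-1}\le u_v\le T\ \ (v\notin I)\}
$$
and the main term
$$
Z_T(\theta)=\sum_{\gamma\in G}b(\gamma)\prod_{v\in I}\cos(2\pi\theta_vu_v-\varphi).
$$
This is a real trigonometric polynomial with frequencies $(\pm u_v)_{v\in I}$. We put two nonzero dual vectors in the same {\it class} if they have the same moduli at all places of $I$. The sum of the squared moduli of the coefficients of $Z_T$ is
\begin{equation}\label{rho}
\varrho^2=2^{-m}\sum_{\text{classes }\mathfrak c}\Big|\sum_{\gamma\in\mathfrak c\cap G}b(\gamma)\Big|^2 .
\end{equation}

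\medskip
{\bf 2.3. Diophantine inequalities.}

\medskip
{\bf Lemma 4.} {\it The polynomial $Z_T$ satisfies conditions {\rm(i)--(iii)} of Theorem 4 with $B=O(T)$ and $C_0=O(1)$.}

\medskip
{\bf Proof.} All places of $I$ have the same $d_v$, so (i) follows from (\ref{produ}). If the dyadic size of every $u_v$ is fixed, there are $O(T)$ vectors $\gamma\in G$, by Lemma 1(a). Summing (\ref{b}) over the dyadic sizes at the places outside $I$ gives (ii).

For (iii), let the frequencies $\lambda\ne\lambda'$ come from $\gamma,\gamma'\in G$. If they have opposite signs in some coordinate, the claim is clear. Otherwise $u_v\ne u_v'$ for some $v\in I$. Put $Q=2^{1+|\bk(\lambda)-\bk(\lambda')|_\infty}T^2$. At every place, the modulus of $\gamma'$ is at most $Q$ times that of $\gamma$. It suffices to prove that
\begin{equation}\label{sep}
|u_v'/u_v-1|\gg Q^{-O(1)}.
\end{equation}

In case (R), choose the sign so that $|\gamma_v\pm\gamma_v'|=||\gamma_v|-|\gamma_v'||$. Then
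$$1\ll\Nm(\gamma\pm\gamma')\le|u_v'/u_v-1|\,(2Q)^sT,$$
which gives (\ref{sep}).

In case (C), take $\alpha,\alpha'$ as in (\ref{alpha}). Put $\beta=\alpha'/\alpha$ and $q=|N_{K/\QQ}(\alpha)|\ll T$. Then $q\beta$ is an algebraic integer, and all conjugates of $\beta$ have modulus at most $Q$. Hence
$$\xi=q^2\big(\sigma_v(\beta)\overline{\sigma_v(\beta)}-1\big)$$
is a nonzero algebraic integer of degree at most $s^2$, whose conjugates have modulus at most $2q^2Q^2$. Therefore $|\xi|\ge(2q^2Q^2)^{-s^2}$. Since $|\sigma_v(\beta)|=u_v'/u_v$, we obtain (\ref{sep}). \qed

\medskip
{\bf 2.4. Upper bound of the variance.}

\medskip
{\bf Lemma 5.} {\it For large $N$ and $2\le T\le n$,}
$$
\|Z-Z_T\|_\Omega\ll T^{-1/12}n^{(m-1)/2},\qquad\varrho\ll n^{(m-1)/2}.
$$

{\bf Proof.} Insert (\ref{split}) into the sum in (\ref{Poisson}) and expand the product. Each term is labelled by the set $J\subseteq I$ of places where the cosine is chosen. Fix $J$, a power of two $M\gg1$, and integers $\bt=(t_v)_{v\notin J}$. Write $|\bt|=\sum|t_v|$. Let $A$ be any set of dual vectors with
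$$
M\le\Nm\gamma<2M,\qquad 2^{t_v}\le u_v<2^{t_v+1}\quad(v\notin J),\qquad 1\le u_v\le N^5\quad(v\in J).
$$
Let $Y_A$ be the part of the term $J$ in which $\gamma\in A$. By (\ref{produ}) and Lemma 1(a),
$$\#A\ll Mn^{\max(|J|-1,0)}.$$
For fixed $\theta_v$, $v\in I\setminus J$, the coefficients of the products of cosines in $Y_A$ are
$$
\ll\beta_A:=\delta^{|J|-m}M^{-\kappa}\prod_{v\in I\setminus J}2^{-|t_v|}\prod_{v\notin I}2^{-|t_v|/4}.
$$

We use the weight
\begin{equation}\label{W}
W_0(t)=\big(\sin(\pi t/2)/t\big)^2 .
\end{equation}
It is integrable, and $W_0\ge1$ on $[0,1]$. Its Fourier transform is nonnegative and vanishes outside $[-1/2,1/2]$. Write the cosines as exponentials, treat each choice of signs separately, and integrate against $\prod_{v\in J}W_0(\theta_v)$. This gives
\begin{equation}\label{ms}
\|Y_A\|_\Omega^2\ll\beta_A^2\,\#A\cdot\mathcal N,\qquad
\mathcal N=\max_{\gamma\in A}\#\{\gamma'\in A:\ |u_v'-u_v|\le1\ \text{for all }v\in J\}.
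\end{equation}

In case (R) we may assume that all $t_v$ are negative. The vectors $\gamma'$ then lie in at most $2^s$ boxes of volume $O(1/N)$, so $\mathcal N\ll1$.

In case (C) we apply Lemma 2 with $\rho_v=|\gamma_v|$, taking $\eta_v=1/u_v$ on $J$ and $\eta_v=1$ on $I\setminus J$. By (\ref{produ}),
$$
\mathcal N\ll M^{1/3}+(M/N)^{1/2}\prod_{v\in I\setminus J}2^{t_v}\prod_{v\notin I}2^{t_v/2}.
$$
In both cases we obtain
\begin{equation}\label{piece}
\|Y_A\|_\Omega\ll\delta^{|J|-m}\,n^{\max(|J|-1,0)/2}\big(M^{-1/12}2^{-|\bt|/4}+N^{-1/4}\big).
\end{equation}

In (\ref{Poisson}) we have $N^{-5s}\ll u_v\le N^5$ at every place. So only $n^{O(1)}$ pairs $(M,\bt)$ occur, and the terms with $N^{-1/4}$ in (\ref{piece}) are negligible. The other terms are summable over $M$ and $\bt$. There are three possibilities.

If $J=\emptyset$, then (\ref{produ}) forces $|\bt|\ge n/2-O(1)$. The total is $O(\delta^{-m}N^{-1/16})$.

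If $1\le|J|<m$, the total is $O(n^{(m-1)/2-1/4})$.

If $J=I$ and $\gamma\notin G$, then $M>T/2$ or $|\bt|\ge\log_2T-1$. The total over these vectors is $O(T^{-1/12}n^{(m-1)/2})$.

What remains is $Z_T$ with the extra factors $h(\gamma)$. The set $G$ has $n^{O(1)}$ elements, and $h(\gamma)=1+O(N^{-2})$ on it. Together with Lemma 3, this proves the first bound.

For $J=I$, the estimate (\ref{ms}) also holds for the sum of the squared moduli of the Fourier coefficients of $Y_A$, with or without the factors $h(\gamma)$. Indeed, that sum involves only pairs with $u_v'=u_v$ for all $v\in I$. Summing (\ref{piece}) over the pieces of $G$ gives the second bound. \qed

\medskip
{\bf 2.5. Lower bound of the variance.}
In case (C) a class may be infinite, and its terms may cancel. We show that they cannot cancel in all classes at once.

First, {\it the norm is constant on each class}. Indeed, if $\beta\in K$ and $|\sigma_v(\beta)|=1$ at a complex place, then $\beta$ and $\beta^{-1}$ are conjugate over $\QQ$. Hence $|N_{K/\QQ}(\beta)|=1$.

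Let $L=(N_v)_{v\notin I}$ be the vector of real radii. For a vector $\rho=(\rho_v)_{v\in I}$ of positive numbers put
$$
A_\rho(L,x)=\sum_{\gamma\in\Gamma^\perp:\ |\gamma_v|=\rho_v\ (v\in I)}b(\gamma).
$$
By Lemma 1(a), this series has $O_\rho(1)$ terms for each choice of the dyadic sizes of the real coordinates. By (\ref{b}) it converges absolutely, uniformly for $L$ in a compact subset of $(0,\infty)^{r_1}$ and $x\in E/\Gamma$. So $A_\rho$ is continuous. If $\varepsilon$ is a unit with $\varepsilon\fM=\fM$, then $\varepsilon\Gamma^\perp=\Gamma^\perp$. Writing $|\varepsilon|=(|\sigma_v(\varepsilon)|)_v$, we get
\begin{equation}\label{unit}
A_{|\varepsilon|\rho}(L,x)=A_\rho(|\varepsilon|L,\varepsilon x),
\end{equation}
where the products are taken coordinatewise.

\medskip
{\bf Lemma 6.} {\it In case {\rm(C)}, for all $L$ and $x$ there is a $\rho$ with $A_\rho(L,x)\ne0$.}

\medskip
{\bf Proof.} Suppose that all $A_\rho(L,x)$ vanish. Let $\psi$ be a smooth compactly supported function on $\CC^{r_2}$ that has integral zero and depends only on the moduli of the coordinates. In this proof constants may depend on $L$ and $\psi$. For a real place $v$, let $\chi_v$ be the indicator function of $[-L_v,L_v]$, with value $1/2$ at the endpoints. Write $y_I=(y_v)_{v\in I}$. We claim that
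\begin{equation}\label{claim}
\sum_{y\in\Gamma-x}\psi(y_I)\prod_{v\notin I}\chi_v(y_v)=0.
\end{equation}
For $r_1=0$ this is immediate from Poisson summation. For $r_1\ge1$ the dual series does not converge absolutely, and we need a summation method that is constant on classes.

Let $g_t(y)=t^{-1}e^{-\pi y^2/t^2}$. For $\tau\in(0,\infty)^{r_1}$ put
\begin{align}
\Psi(\tau)&=\sum_{y\in\Gamma-x}\psi(y_I)\prod_{v\notin I}(\chi_v*g_{\tau_v})(y_v)\label{phys}\\
&=\frac1{\det\Gamma}\sum_{\gamma\ne0}e(\langle\gamma,x\rangle)\,\hat\psi(\gamma_I)\prod_{v\notin I}\hat\chi_v(\gamma_v)e^{-\pi\tau_v^2\gamma_v^2}.\label{four}
\end{align}
For $0<z<1$ we have $\int_0^\infty e^{-\pi t^2\xi^2}t^{z-1}dt=c_z|\xi|^{-z}$. By Lemma 1(b),
$$
\sum_{\gamma\ne0}|\hat\psi(\gamma_I)|\prod_{v\notin I}\min(1,|\gamma_v|^{-1})|\gamma_v|^{-z}<\infty .
$$
So (\ref{four}) may be integrated term by term against $\prod\tau_v^{z-1}$ and then summed class by class. On a class, both $\hat\psi(\gamma_I)$ and $\prod_{v\notin I}|\gamma_v|$ are constant. Each class therefore contributes a multiple of $A_\rho(L,x)$, and
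\begin{equation}\label{abel}
\int_{(0,\infty)^{r_1}}\Psi(\tau)\prod_{v\notin I}z\tau_v^{z-1}\,d\tau=0 .
\end{equation}

We now estimate $\Psi$. By Lemma 1(a), for any centres $c_v$ and lengths $l_v>0$,
$$
\sum_{y\in\Gamma-x}|\psi(y_I)|\prod_{v\notin I}\Big(1+\frac{|y_v-c_v|}{l_v}\Big)^{-2}\ll1+\prod_{v\notin I}l_v .
$$
Also, for $0<t\le t'$,
$$
\chi_v*g_t(y)\ll\frac1{1+t}\Big(1+\frac{|y|}{1+t}\Big)^{-2},\qquad
|\chi_v*(g_t-g_{t'})(y)|\ll\sum_\pm\Big(1+\frac{|y\pm L_v|}{t'}\Big)^{-2}.
$$
Hence (\ref{phys}) is bounded.

Suppose that $U=\max\tau_v\ge2$. If we replace one coordinate $\tau_v<1/U$ by $1/U$, these bounds show that $\Psi$ changes by $O(P^{-1}(1+P/U))$, where $P=\prod_{v'\ne v}(1+\tau_{v'})\ge U$. This change is $O(1/U)$. When all $\tau_v\ge1/U$, formula (\ref{four}) and Lemma 1(b) give $\Psi\ll U^{-1}(\log U)^{r_1}$. So $\Psi(\tau)\ll U^{-1/2}$ in all cases.

It follows that the part of (\ref{abel}) outside $(0,1]^{r_1}$ is $O(z)$ as $z\to0$. On $(0,1]^{r_1}$ the weight is a probability density that concentrates at the origin. By dominated convergence, $\Psi(\tau)$ tends to the left side of (\ref{claim}) as $\tau\to0$. This proves (\ref{claim}).

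No nonzero dual vector vanishes at the complex places, so $\Gamma$ has dense projection to $\RR^{r_1}$. Choose $y^0\in\Gamma-x$ with $|y_v^0|<L_v$ for all $v\notin I$. Take $\psi=\phi-(\int\phi)\phi_0$, where $\phi$ and $\phi_0$ are smooth, nonnegative, compactly supported and depend only on the moduli. We fix $\phi_0$ with integral one. We choose $\phi$ with $\phi(y_I^0)=1$ and arbitrarily small integral. The left side of (\ref{claim}) is then at least $1-O(\int\phi)>0$, a contradiction. \qed

\medskip
{\bf Lemma 7.} {\it If $N$ and $T$ are sufficiently large, then $\varrho^2\gg n^{m-1}$.}

\medskip
{\bf Proof.} {\it Case} (R). We follow [Le1]. The classes are the pairs $\pm\gamma$. Let $C$ be a large integer, and let $\bt\in\ZZ^s$ satisfy $\sum t_v=\lceil n\rceil+C$ and $t_v\ge n/(2s)$. There are $\gg n^{s-1}$ such vectors.

By Minkowski's theorem, some nonzero $\gamma\in\Gamma^\perp$ has $u_v\le2^{t_v}$ for all $v$. Then $\Nm\gamma\ll1$, and (\ref{produ}) gives $u_v\asymp2^{t_v}$. So $\gamma$ and $2\gamma$ lie in $G$. Since $\max(|\cos t|,|\cos2t|)\ge1/2$, one of their two classes contributes $\gg1$ to (\ref{rho}). Each class arises from $O(1)$ vectors $\bt$.

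{\it Case} (C). By Dirichlet's unit theorem [BS], the vectors $\log|\varepsilon|$ with $\varepsilon\fM=\fM$ form a lattice of full rank in the hyperplane $\sum d_v\xi_v=0$. So there are $\gg n^{m-1}$ such units, with distinct vectors of complex moduli, for which
$$
C^{-1}\le|\sigma_v(\varepsilon)|N_v\le C\quad(v\notin I),\qquad|\sigma_v(\varepsilon)|N_v\ge N^{1/(4m)}\quad(v\in I).
$$
Here $C$ is a constant. By Lemma 6 and compactness, there are a finite set $\mathcal S$ and a constant $c_1>0$ such that
$$\max_{\rho\in\mathcal S}|A_\rho|\ge2c_1\quad\text{on}\quad[C^{-1},C]^{r_1}\times E/\Gamma.$$
By (\ref{unit}), for each of our units there is a $\rho\in\mathcal S$ with $|A_{|\varepsilon|\rho}(L,x)|\ge2c_1$. The series converge uniformly, so for large $N$ and $T$ the restriction to $\gamma\in G$ changes this sum by at most $c_1$. Each class arises from at most $\#\mathcal S$ of the units. The lemma now follows from (\ref{rho}). \qed

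\medskip
{\bf 2.6. Fourth moment estimates.}
In \S2.6 and \S2.7 we assume the hypotheses of Theorem 4, and constants depend only on $m$ and $C_0$. We may suppose that $n$ is large and that $B\le\ell:=\lceil n^{1/4}\rceil$.

Let $W(\theta)=\prod_iW_0(\theta_i)$, with $W_0$ from (\ref{W}). We write $\|\cdot\|_p$ for the norm in $L^p(\RR^m,W\,d\theta)$. It dominates the norm in $L^p([0,1]^m)$. The properties of $\hat W$ give two principles.

\begin{itemize}
\item[(M)] The norms $\|\cdot\|_2$ and $\|\cdot\|_4$ of a finite sum of exponentials do not decrease if we replace the coefficients by their moduli and then add further terms with nonnegative coefficients.
\item[(O)] Fix $i$. If every frequency $\xi$ of $Y_k$ satisfies $2^{k-1}\le|\xi_i|\le2^{k+2}$, then $\|\sum_{k\ge0}Y_k\|_2^2\ll\sum_{k\ge0}\|Y_k\|_2^2$.
\end{itemize}

Let $\cT$ be the set of shapes of the frequencies of $f$. By (i), for every proper subset $U$ of $\{1,\dots,m\}$,
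\begin{equation}\label{count}
\#\{\bk\in\cT\ \text{with prescribed coordinates in }U\}\ll Bn^{m-1-|U|}.
\end{equation}
For $A\subset\ZZ^m$ put
$$
S_A=\sum_{\bk(\lambda)\in A}|a_\lambda|e(\lambda\cdot\theta),\qquad S_\bk=S_{\{\bk\}}.
$$
These functions are real. If $k_i\ge k_i'+2$, the frequencies of $S_\bk S_{\bk'}$ satisfy the condition of (O) with $k=k_i$.

\medskip
{\bf Lemma 8.} {\it For every $A$ we have $\|S_A\|_4^2\ll B^2\,\#(A\cap\cT)$.}

\medskip
{\bf Proof.} The integral against $W$ of a product of four functions $S_\bk$ is nonnegative. For each $i$, it vanishes unless the two largest of the four $i$-th coordinates differ by at most $2$. Put $A_k=\{\bk\in A:k_i=k\}$. Then
$$
\|S_A\|_4^4\le6\sum_{|k-k'|\le2}\int S_{A_k}S_{A_{k'}}S_A^2\,W\le30\sum_k\int S_{A_k}^2S_A^2\,W\le30\,\|S_A\|_4^2\sum_k\|S_{A_k}\|_4^2 .
$$
So $\|S_A\|_4^2\le30\sum_k\|S_{A_k}\|_4^2$. We apply this for $i=1,\dots,m$ in turn and use $|S_\bk|\le B$. \qed

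\medskip
Let $U,V$ be disjoint nonempty subsets of $\{1,\dots,m\}$. For $\bp\in\ZZ^U$ and $\bq\in\ZZ^V$, let $S_{\bp\bq}$ be the sum of the $S_\bk$ whose coordinates in $U$ and $V$ are $\bp$ and $\bq$. These functions form a matrix $S^{U,V}$ with finitely many nonzero entries. With $\|\cdot\|_{HS}$ the Hilbert--Schmidt norm, put
$$
\Sigma(U,V)=\int\|S^{U,V}(S^{U,V})^\top\|_{HS}^2\,W=\sum_{\bp,\bp'}\Big\|\sum_\bq S_{\bp\bq}S_{\bp'\bq}\Big\|_2^2 .
$$
For real matrices $X,Y$ with the same column set we have
\begin{equation}\label{HS}
\|XY^\top\|_{HS}^2={\rm tr}(X^\top X\,Y^\top Y)\le\|XX^\top\|_{HS}\,\|YY^\top\|_{HS}.
\end{equation}
Lemma 8 alone gives $\Sigma(U,V)\ll B^6n^{2m-2}$. The next lemma saves a factor $n/B$.

\medskip
{\bf Lemma 9.} {\it We have $\Sigma(U,V)\ll B^7n^{2m-3}$.}

\medskip
{\bf Proof.} We fix $V$ and use downward induction on $|U|$. Call a pair $(\bp,\bp')$ {\it balanced} if the coordinate sums of $\bp$ and $\bp'$ differ by at most $2B+2m$. Only $O(Bn^{2|U|-1})$ balanced pairs contribute. By Lemma 8 and (\ref{count}), every pair satisfies
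$$
\Big\|\sum_\bq S_{\bp\bq}S_{\bp'\bq}\Big\|_2\le\sum_\bq\big(\|S_{\bp\bq}\|_4^2+\|S_{\bp'\bq}\|_4^2\big)\ll B^3n^{m-1-|U|}.
$$
So the balanced pairs contribute $O(B^7n^{2m-3})$.

Now take an unbalanced pair. By symmetry we may assume that $\bp$ has the smaller sum. Consider a product $S_\bk S_{\bk'}$ occurring in $\sum_\bq S_{\bp\bq}S_{\bp'\bq}$, with $\bk,\bk'\in\cT$. The two shapes agree on $V$, and by (i) their coordinate sums differ by at most $2B$. Hence $k_i\ge k_i'+2$ for some $i\notin U\cup V$. In particular, no such product occurs when $U\cup V=\{1,\dots,m\}$. This starts the induction.

In general, group the products by the least such $i$ and by the value $k=k_i$. Applying (O) and then (M), we get
$$
\Big\|\sum_\bq S_{\bp\bq}S_{\bp'\bq}\Big\|_2^2\ll\sum_{i\notin U\cup V}\sum_k\Big\|\sum_\bq S_{(\bp,k)\bq}S_{\bp'\bq}\Big\|_2^2 ,
$$
where $(\bp,k)\in\ZZ^{U\cup\{i\}}$. Sum over $\bp$ and $\bp'$. By (\ref{HS}) and the Cauchy--Schwarz inequality,
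$$
\Sigma(U,V)\ll B^7n^{2m-3}+\sum_{i\notin U\cup V}\Sigma(U\cup\{i\},V)^{1/2}\,\Sigma(U,V)^{1/2}.
$$
The induction hypothesis now gives the result. \qed

\medskip
{\bf Lemma 10.} {\it Fix $i_0$. Let $\mathcal P$ be any set of pairs $(\lambda,\lambda')$ of distinct frequencies with $|k_{i_0}(\lambda)-k_{i_0}(\lambda')|\le\ell$. Then}
$$
\Big\|\sum_{(\lambda,\lambda')\in\mathcal P}a_\lambda\overline{a_{\lambda'}}\,e((\lambda-\lambda')\cdot\theta)\Big\|_2\ll B^4\ell\,n^{m-3/2}.
$$

{\bf Proof.} Let $\bk,\bk'$ be the shapes of $\lambda,\lambda'$. Put $D=3\ell+2m$. We treat distant and close pairs separately.

{\it Pairs with $|\bk-\bk'|_\infty>D$.} The coordinate sums of $\bk$ and $\bk'$ differ by at most $2\ell$. So there are distinct indices $i,i'\ne i_0$ with $k_i\ge k_i'+2$ and $k'_{i'}\ge k_{i'}+2$. We divide the pairs into $O(\ell)$ groups, according to a choice of $(i,i')$ and the value of $d=k'_{i_0}-k_{i_0}$.

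In each group we apply (O) in the coordinates $i$ and $i'$, and then (M). The squared norm of the group is
$$
\ll\sum_{k,k'}\Big\|\sum_qS^{\{i\},\{i_0\}}_{k,q}\,S^{\{i'\},\{i_0\}}_{k',q+d}\Big\|_2^2\le\Sigma(\{i\},\{i_0\})^{1/2}\,\Sigma(\{i'\},\{i_0\})^{1/2}.
$$
Here we used (\ref{HS}), noting that a shift of the columns of $Y$ does not change $YY^\top$. By Lemma 9, the distant pairs contribute $O(\ell B^{7/2}n^{m-3/2})$.

{\it Pairs with $|\bk-\bk'|_\infty\le D$.} By (iii), there is an $i$ with
$$2^{k_i-2C_0D}\le|\lambda_i-\lambda_i'|\le2^{k_i+D+2}.$$
Group the pairs by the least such $i$ and by $\lfloor k_i/D\rfloor$. For a fixed $i$ there are $O(n/D)$ groups, and each is orthogonal to all but $O(1)$ of the others.

Partition $\ZZ^m$ by the standard grid into cubes $Q$ of side $D$. Let $Q^*$ be the concentric cube of side $3D$. By (M), the norm of one group is at most $\sum_Q\|S_{Q^*}\|_4^2$, where $Q$ runs over one slab of cubes. By Lemma 8 and (\ref{count}), this is $O(B^3Dn^{m-2})$. So the close pairs contribute $O(B^3D^{1/2}n^{m-3/2})$. \qed

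\medskip
{\bf 2.7. Martingale approximation. Proof of Theorem 4.}
We use the inequality of Heyde and Brown [HeBr], in the form given by Haeusler [Ha].

\medskip
{\bf Theorem A.} {\it For a finite martingale difference sequence $(X_b,\mathcal F_b)$,
$$
\sup_t\Big|{\bf P}\Big(\sum_bX_b<t\Big)-\Phi(t)\Big|\ll\Big(\sum_b{\bf E}X_b^4+{\bf E}\Big|\sum_b{\bf E}[X_b^2\,|\,\mathcal F_{b-1}]-1\Big|^2\Big)^{1/5},
$$
with an absolute constant.}

\medskip
We may replace ${\bf E}[X_b^2|\mathcal F_{b-1}]$ by $X_b^2$ here. Indeed, their differences are orthogonal and have second moments at most ${\bf E}X_b^4$.

The map $\Pi$ is injective for $\theta_1>0$ and has Jacobian $\theta_1^{m-1}$. So for $Y\ge0$ and $0<\tau\le1$,
\begin{equation}\label{jac}
\int_{[\tau,1]\times[0,1]^{m-1}}Y\circ\Pi\le\tau^{1-m}\int_{[0,1]^m}Y .
\end{equation}
For $A\subset[0,1]^m$, the choice $\tau=(\vol A)^{1/m}$ gives $\vol\Pi^{-1}(A)\le2(\vol A)^{1/m}$. Consequently, for any $\eta>0$, replacing $Y$ by $Y'$ changes each of the two terms of $\cD(Y)$ by at most
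\begin{equation}\label{pert}
\eta+2\big(\vol\{\theta\in[0,1]^m:\ |Y-Y'|>\eta\}\big)^{1/m}.
\end{equation}

We treat the two terms of $\cD(f/\varrho)$ together. For the first, let $P=\{1\}$ and let $\Pi_P$ be the identity. For the second, let $P=\{1,\dots,m\}$ and $\Pi_P=\Pi$.

Put $g=\lceil n^{1/8}\rceil$. For $b\ge0$ and $i\in P$, let $F_{b,i}$ be the part of $f$ whose shapes satisfy
$$
b\ell+g\le k_i<(b+1)\ell,\qquad k_{i'}<b\ell\quad\text{for all }i'\in P\setminus\{i\}.
$$
These sets of shapes are disjoint. Put $F_b=\sum_{i\in P}F_{b,i}$ and $F=\sum_bF_b$.

An omitted shape has either a coordinate in one of the intervals $[b\ell,b\ell+g)$, or two coordinates that differ by less than $\ell$. By (i), there are $O(Bn^{m-9/8})$ omitted shapes. So by (ii), (iv), (M) and Lemma 8,
\begin{equation}\label{omit}
\|f-F\|_2^2+\sum_{\lambda\ \text{omitted}}|a_\lambda|^2\ll B^3n^{-1/8}\varrho^2 .
\end{equation}
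In the same way, (\ref{count}) gives $\|F_{b,i}\|_4^2\ll B^3\ell n^{m-2}$. Hence
\begin{equation}\label{fourth}
\sum_{b,i}\|F_{b,i}\|_4^4\ll B^6n^{-3/4}\varrho^4 .
\end{equation}

Next we expand $\sum_bF_b^2$. For fixed $i\ne i'$, the $i$-th coordinates of the frequencies of $F_{b,i}F_{b,i'}$ have moduli in $[2^{b\ell+g-1},2^{(b+1)\ell+1}]$. So these products are orthogonal for different $b$, and (\ref{fourth}) bounds the squared norm of their sum. In $\sum_{b,i}F_{b,i}^2$, the diagonal terms add up to $\varrho^2$ with the error in (\ref{omit}). The off-diagonal terms are bounded by Lemma 10. Altogether,
\begin{equation}\label{Xi}
\Xi:=\sum_b\frac{F_b^4}{\varrho^4}+\Big(\sum_b\frac{F_b^2}{\varrho^2}-1\Big)^2
\qquad\text{satisfies}\qquad\int_{[0,1]^m}\Xi\ll B^8n^{-1/4}.
\end{equation}

Let $\tau=n^{-1/(8m)}$. Fix $\theta_2,\dots,\theta_m\in[1/n,1]$, and let $\theta_1$ be uniformly distributed on $[\tau,1]$. Then $Y_b=\varrho^{-1}F_b\circ\Pi_P$ is a trigonometric polynomial in $\theta_1$. The sum of the moduli of its coefficients is $n^{O(1)}$. By the definition of the blocks, its frequencies $\xi$ satisfy
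$$
2^{b\ell+3g/4}\le|\xi|\le m2^{(b+1)\ell}.
$$
For $b\ge-1$, let $\mathcal F_b$ be generated by the partition of $[\tau,1]$ into $2^{(b+1)\ell+\lfloor g/2\rfloor}$ equal intervals. The upper bound on $|\xi|$ shows that $Y_b$ is almost constant on the atoms of $\mathcal F_b$. The lower bound shows that its mean on each atom of $\mathcal F_{b-1}$ is almost zero. Precisely,
$$
X_b:={\bf E}[Y_b|\mathcal F_b]-{\bf E}[Y_b|\mathcal F_{b-1}]=Y_b+O\big(n^{O(1)}2^{-g/4}\big).
$$
This error is smaller than every power of $1/n$.

Apply Theorem A to the $X_b$, and integrate over $\theta_2,\dots,\theta_m$ using Jensen's inequality. By (\ref{jac}) and (\ref{Xi}),
$$
\cD_1(\varrho^{-1}F\circ\Pi_P)\ll\tau+n^{-1}+\big(\tau^{1-m}B^8n^{-1/4}\big)^{1/5}\ll B^2n^{-1/(24m)}.
$$
Finally, we replace $F$ by $f$, using (\ref{omit}), Chebyshev's inequality and (\ref{pert}) with $\eta=n^{-1/24}$. This adds $O(B^2n^{-1/(24m)})$. Theorem 4 is proved. \qed

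\medskip
{\bf 2.8. End of the proof of Theorems 1 and 2.}
Here $m\ge2$. Take $T=n^{1/(100m)}$, and define $w(\bN,x)=\varrho\,n^{-(m-1)/2}$ with $\varrho$ from (\ref{rho}). By Lemmas 5 and 7, $w(\bN,x)$ lies between two positive constants.

By Lemmas 4 and 7, Theorem 4 applies to $Z_T$. It gives
$$
\cD(Z_T/\varrho)\ll T^2n^{-1/(24m)}\ll T^{-2}.
$$
By Lemma 5 and Chebyshev's inequality,
$$
\vol\{\theta\in[0,1]^m:\ |Z-Z_T|>T^{-1/18}\varrho\}\ll\delta+T^{-1/18}\ll T^{-1/18}.
$$
Now (\ref{pert}) yields $\cD(Z/\varrho)\ll T^{-1/(18m)}$. No constant depends on $\bN$ or $x$. This proves Theorems 1 and 2, with $c=1/(1800m^2)$. \qed

\medskip
{\bf 2.9. Proof of Theorem 3.}
Now $m=1$, and the complex place has number $1$. We obtain the limit by approximation with almost periodic polynomials, as in [HB]. We then use Cram\'er's decomposition theorem [Cr].

\medskip
{\bf Theorem B.} {\it If the sum of two independent random variables is Gaussian, then each of them is Gaussian or constant.}

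\medskip
{\it Existence of the limit.} If $\varepsilon\fM=\fM$, then $Z$ is unchanged when $(\bN,x)$ is replaced by $(|\varepsilon|\bN,\varepsilon x)$. By Dirichlet's unit theorem, we can use this to bring the vector $L$ of real radii into a fixed compact subset of $(0,\infty)^{r_1}$. So it suffices to consider sequences for which $N_1\to\infty$ and $(L,x)$ converges to some $(L^0,x^0)$, with $x$ taken modulo $\Gamma$. Let $b^0(\gamma)$ be the coefficient (\ref{b}) at $(L^0,x^0)$.

Fix $T$ such that no number $L_v^0|\gamma_v|$ equals $T$ or $1/T$. This excludes only countably many $T$. Then $G$ is eventually a fixed finite set $G_T$. Let $\chi$ be a Haar-distributed character of the countable discrete subgroup of $\RR$ generated by the numbers $|\gamma_1|$, $\gamma\in\Gamma^\perp$. By the Kronecker--Weyl theorem, $Z_T$ converges in distribution to
$$
Y_T=\sum_{\gamma\in G_T}b^0(\gamma)\,{\rm Re}\big(e(-3/8)\chi(|\gamma_1|)\big).
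$$
The convergence holds jointly for two values of $T$, with convergence of second moments. By Lemma 5, the $Y_T$ therefore converge in $L^2$ to a variable $Y$ as $T\to\infty$, and $Z$ converges to $Y$ in distribution.

\medskip
{\it An independent component.} By Lemma 6 there is a $\rho_0$ with $A_{\rho_0}(L^0,x^0)\ne0$. Let $\tilde K\subset\CC$ be the Galois closure of $K$, and put
$$
\mathcal C=\{\gamma\in\Gamma^\perp\setminus\{0\}:\ |\gamma_1|/\rho_0\in\tilde K\}.
$$
All the squares $|\gamma_1|^2$ lie in $\tilde K$. So each $|\gamma_1|$ is an eigenvector for the Galois group, over $\tilde K$, of the field generated by these numbers. Its character is that of $\rho_0$ exactly when $\gamma\in\mathcal C$.

Eigenspaces of distinct characters are linearly independent. Hence the additive groups generated by $\{|\gamma_1|:\gamma\in\mathcal C\}$ and by $\{|\gamma_1|:\gamma\notin\mathcal C\}$ meet only in zero. The restrictions of $\chi$ to these groups are then independent. Therefore $Y_T=Y_T'+Y_T''$ with independent summands, where $Y_T'$ is the sum over $\gamma\in G_T\cap\mathcal C$.

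\medskip
{\it The component is bounded.} We claim that
\begin{equation}\label{bounded}
\sum_{\gamma\in\mathcal C}|b^0(\gamma)|<\infty .
\end{equation}
Let $\gamma\in\mathcal C$ correspond to $\alpha$ by (\ref{alpha}). Let $\alpha_0$ correspond to a fixed dual vector whose complex coordinate has modulus $\rho_0$. Then
\begin{equation}\label{square}
\frac{\sigma_1(\alpha)\,\overline{\sigma_1(\alpha)}}{\sigma_1(\alpha_0)\,\overline{\sigma_1(\alpha_0)}}\quad\text{is a square in }\tilde K.
\end{equation}

Let $p$ be a prime that is unramified in $\tilde K$ and does not divide $N_{K/\QQ}(\alpha_0)$. Suppose that $p$ divides $N_{K/\QQ}(\alpha)$ exactly once. At a prime $\mathfrak P$ of $\tilde K$ above $p$, exactly one of the $s$ embeddings of $K$ gives $\alpha$ valuation one, and the others give it valuation zero. After replacing $\mathfrak P$ by a conjugate, we may assume that this embedding is $\sigma_1$. The number in (\ref{square}) then has valuation one, which is impossible.

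So $k=|N_{K/\QQ}(\alpha)|$ is a squarefull number multiplied by a divisor of a fixed integer. There are $O(X^{1/2})$ such integers $k\le X$, and each is the norm of $O(k^{1/8})$ ideals.

Let $\alpha$ run over the generators of one ideal. Since $r_2=1$, the vector $(\log|\sigma_v(\alpha)|)_{v\notin I}$ runs over a translate of a fixed lattice in $\RR^{r_1}$, taking each value $O(1)$ times. By (\ref{b}), this ideal contributes $O(k^{-3/4})$ to the sum in (\ref{bounded}). The series $\sum k^{-5/8}$ over our integers $k$ converges, so (\ref{bounded}) holds.

\medskip
By (\ref{bounded}), the variables $Y_T'$ converge uniformly to a bounded variable $Y'$, and $Y=Y'+Y''$ with $Y''$ independent of $Y'$. The Fourier coefficient of $Y'$ at $\rho_0$ is $\frac12e(-3/8)A_{\rho_0}(L^0,x^0)\ne0$, so $Y'$ is not constant. Thus $Y$ has positive variance. By Theorem B, it is not Gaussian. Theorem 3 is proved. \qed

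\medskip
The Corollary follows from Theorems 1--3 and the convergence of types theorem.

\bigskip
{\bf Bibliography.}

\medskip
[Be1] Beck, J., A two-dimensional van Aardenne-Ehrenfest theorem in irregularities of distribution, Compositio Math. 72 (1989), 269--339.

[Be2] Beck, J., Randomness in lattice point problems, Discrete Math. 229 (2001), 29--55.

[BLV] Bilyk, D., Lacey, M.T., Vagharshakyan, A., On the small ball inequality in all dimensions, J. Funct. Anal. 254 (2008), 2470--2502.

[BCDL] Bleher, P.M., Cheng, Z., Dyson, F.J., Lebowitz, J.L., Distribution of the error term for the number of lattice points inside a shifted circle, Comm. Math. Phys. 154 (1993), 433--469.

[BS] Borevich, Z.I., Shafarevich, I.R., Number Theory, Academic Press, New York, 1966.

[Cr] Cram\'er, H., \"Uber eine Eigenschaft der normalen Verteilungsfunktion, Math. Z. 41 (1936), 405--414.

[DF] Dolgopyat, D., Fayad, B., Deviations of ergodic sums for toral translations II. Boxes, Publ. Math. IH\'ES 132 (2020), 293--352.

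[Ha] Haeusler, E., On the rate of convergence in the central limit theorem for martingales with discrete and continuous time, Ann. Probab. 16 (1988), 275--299.

[HB] Heath-Brown, D.R., The distribution and moments of the error term in the Dirichlet divisor problem, Acta Arith. 60 (1992), 389--415.

[HeBr] Heyde, C.C., Brown, B.M., On the departure from normality of a certain class of martingales, Ann. Math. Statist. 41 (1970), 2161--2165.

[Le1] Levin, M.B., On the Gaussian limiting distribution of lattice points in a parallelepiped, arXiv:1307.2076.

[Le2] Levin, M.B., On the upper bound of the $L_p$ discrepancy of Halton's sequence and the Central Limit Theorem for Hammersley's net, arXiv:1806.11498.

[Le3] Levin, M.B., Central Limit Theorem for $(t,s)$-sequences, I, arXiv:2012.14004.

[SZ] Salem, R., Zygmund, A., On lacunary trigonometric series, Proc. Nat. Acad. Sci. U.S.A. 33 (1947), 333--338.

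[Skr] Skriganov, M.M., Constructions of uniform distributions in terms of geometry of numbers, St. Petersburg Math. J. 6 (1995), 635--664.

\end{document}
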